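# Neutron Radiative Beta Decay to All Orders in α at Next-to-Leading Power in the Photon Energy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the first two terms of the low-energy expansion of the photon spectrum in $n\to p\,e^-\bar\nu_e\gamma$, to all orders in $\alpha$ and for any number of undetected photons. Both terms are fixed by the electron spectrum of ordinary neutron decay. The logarithms of the photon energy cancel, leaving one Coulomb term that receives no higher-order corrections. The result is gauge invariant and needs no hadronic model. With the known two-loop electron spectrum, it determines both terms to order $\alpha^3$. For the photon-energy regions 15–340 keV, 14–782 keV and 0.4–14 keV we obtain the branching ratios $2.9926(10)\times10^{-3}$, $3.1485(10)\times10^{-3}$ and $5.2629(3)\times10^{-3}$, where the errors estimate the omitted terms. The first two values lie 1.1% above the existing $O(\alpha^2)$ prediction.

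## I. Introduction

The theory of photon emission in β-decay goes back to Knipp, Uhlenbeck and Bloch [1]. For the free neutron the tree-level rate was calculated in [2], and the branching ratio was measured by the RDK collaborations [3, 4].

The only $O(\alpha^2)$ prediction for this branching ratio known to us is that of Ivanov *et al.* [5] (see also [6]). It assumes that uncalculated hadronic diagrams cancel a gauge-dependent, energy-dependent part of the one-loop amplitude. It also has three difficulties unrelated to hadronic structure:

1. The diagram with a photon emitted by the electron inside the electron–proton loop is dropped as $O(1/m_p)$. Its proton line reduces to an eikonal factor, so it is of leading order.
2. The two-photon rate is treated as infrared finite, although it behaves as $dq/q$ in the undetected photon energy $q$.
3. The function $f_1$ in Eq. (C-33) of [5] adds a term $\omega^{-1}\ln\omega$ to the photon spectrum. We show below that no such term exists.

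Long-distance corrections have since been computed in heavy-particle effective theory [7]. Cao, Hill, Plestid and Vander Griend [8] showed that one Coulomb exchange multiplies the tree-level radiative rate by $1+\pi\alpha/\beta$. They [9], and Crosas and Mereghetti [10], then obtained the complete $O(\alpha^2)$ *electron* spectrum, with the photons integrated out.

Here we determine the *photon* spectrum. We start from the Low–Burnett–Kroll theorem [11], which acquires logarithmic corrections at one loop [12]. Engel [13] showed that the corresponding soft function is one-loop exact, and he found the two-photon correlation that appears at the same power. We use his heavy-particle method. The absence of linear infrared sensitivity in fully inclusive rates was studied in [14]. Our new step is to sum over all undetected photons while keeping one photon resolved, which can be done in closed form to all orders.

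Section II sets up the effective theory, Section III gives the rate and the branching ratios, and Section IV discusses their limitations. The derivations and two independent checks are in the Supplemental Material.

## II. Effective low-energy interactions for the neutron radiative β⁻-decay

To leading order in the inverse nucleon mass $1/M$, the decay is described by QED, a static proton with four-velocity $v=(1,\vec0)$, and the interaction [7, 10]

$$\mathcal L_W=-\sqrt2\,G_FV_{ud}\,[\bar e\gamma_\mu P_L\nu]\,[\bar p\,(g_Vv^\mu-2g_AS^\mu)\,n]+\text{h.c.}\tag{1}$$

Photons that resolve the nucleon affect only $g_V$ and $g_A$. The corrections to this statement are of order $\Delta/M$ and $\alpha\Delta/m_\pi$, where $\Delta$ is the end-point energy.

We denote the electron mass, energy, momentum and velocity by $m$, $E=m\cosh\eta$, $p=m\sinh\eta$ and $\beta$. Photons couple neither to the antineutrino nor to the nucleon spin. Summing over these degrees of freedom therefore gives, to all orders, the squared antineutrino energy times the constant

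$$\mathcal N=G_F^2|V_{ud}|^2(g_V^2+3g_A^2)/2\pi^3 .$$

This constant contains all hadronic structure at this order and cancels in the branching ratio. No $e^+e^-$ pairs are produced, because $\Delta<3m$.

The electron spectrum, summed over photons, has the form

$$\frac{d\Gamma_\beta}{dE}=\mathcal N\,p\,H(E,\Delta-E).\tag{2}$$

Here $H(E,\bar E)$ is the squared amplitude integrated over all photons with the weight $(\bar E-\sum_i q_i)_+^2$, where $q_i$ are the photon energies. To first order [15],

$$H(E,\bar E)=E\bar E^2\Big[1+\frac{\pi\alpha}{\beta}+\frac{\alpha}{2\pi}\,g(E,\bar E)+O(\alpha^2)\Big],\tag{3}$$

$$g=\frac{2\eta(1+\beta^2)-4\eta^2-4\,\mathrm{Li}_2(1-e^{-2\eta})}{\beta}+2S\Big[\ln\frac{2\bar E}{m}-\frac32+\frac{\bar E}{3E}\Big]+\frac{(S+2)\bar E^2}{12E^2},\tag{4}$$

where $S=2(\eta/\beta-1)$. A constant in $g$ has been absorbed into $\mathcal N$. The $O(\alpha^2)$ term of $H$ is given in [9, 10].

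## III. Rate of the radiative decay with one detected photon

As in [5], one photon of energy $\omega$ is detected and all others are integrated over. The branching ratio is thus the mean number of photons per decay in a given energy region.

We set $W=E+\omega$ and $\bar E=\Delta-W$. We describe the electron–photon angle by

$$e^{\rho}=\frac{E-p\cos\theta}{m},\qquad \mu(\rho)=\frac{\cosh\eta-\cosh\rho}{\sinh\eta},\qquad\int_{-\eta}^{\eta}\mu\,d\rho=S.\tag{5}$$

Our main result, derived in Appendix A, is the following. **For fixed $E>m$ and $\bar E>0$, and to every order in $\alpha$,**

$$\boxed{\ \frac{d^3\Gamma_{\beta\gamma}}{dE\,d\omega\,d\rho}=\mathcal N\,\frac{\alpha}{\pi\omega}\,\mu(\rho)\,p\,\Big[1+\omega\frac{\partial}{\partial E}+\frac{\pi\alpha\,m^2\omega}{p^3}+O(\omega^2)\Big]H(E,\bar E)\ }\tag{6}$$

The derivative is taken at fixed $\bar E$, $\alpha$ is the on-shell coupling, and $O(\omega^2)$ allows powers of $\ln\omega$. The $n$-loop electron spectrum therefore gives both terms of the photon spectrum to order $\alpha^{n+1}$. In particular, Refs. [9, 10] give them to order $\alpha^3$.

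For the wide energy regions, $\omega$ is not always small compared with $\bar E$. In Appendix B we keep the full dependence on $\omega/\bar E$ at order $\alpha^2$ and obtain

$$\frac{d^2\Gamma_{\beta\gamma}}{dE\,d\omega}=\mathcal N\frac{\alpha}{\pi\omega}\,\bar E^2\,T\,\Big[1+\frac{\pi\alpha}{\beta}+\frac{\alpha}{2\pi}\,g(W,\bar E)+\frac{\alpha}{\pi}\,\chi+O\Big(\frac{\alpha}{\pi}\frac{\omega^2}{m^2}\Big)\Big],\tag{7}$$

where

$$T=(W^2+E^2)\,\eta-2Wp=pWS+\omega^2\eta,\tag{8}$$

$$\chi=\frac{2m\omega}{p^2S}\int_{-\eta}^{\eta}\!d\rho\int_{-\eta}^{\eta}\!d\rho'\,\mu(\rho)\mu(\rho')\,e^{-\rho'}\,\varphi\Big(\frac{\omega}{\bar E}\,e^{\rho-\rho'}\Big),\tag{9}$$

$$\varphi(x)=x(2+x)\ln(1+1/x)-x+\ln(1+x).\tag{10}$$

The tree-level factor $T$ [1] and the term $\pi\alpha/\beta$ [8] are exact in $\omega$. At fixed $E$, the remainder in Eq. (7) is uniform in $\bar E$ up to logarithms.

We write the branching ratio as

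$$\mathrm{BR}=\mathrm{BR}_0\,(1+\delta_g+\delta_\chi+\delta_C+\delta_M),\qquad \mathrm{BR}_0=\frac{\alpha}{\pi f_\beta}\int_{\omega_{\min}}^{\omega_{\max}}\frac{d\omega}{\omega}f(\omega),\tag{11}$$

$$f(\omega)=\int_m^{\Delta-\omega}\!dE\,\bar E^2\,T\Big(1+\frac{\pi\alpha}{\beta}\Big),\qquad f_\beta=\int_m^\Delta\! dE\,pE(\Delta-E)^2\Big(1+\frac{\pi\alpha}{\beta}\Big).$$

Let $\langle\cdot\rangle_\gamma$ and $\langle\cdot\rangle_\beta$ denote averages over the numerator and the denominator of $\mathrm{BR}_0$. Equation (7) gives

$$\delta_g=\frac{\alpha}{2\pi}\big[\langle g(W,\Delta-W)\rangle_\gamma-\langle g(E,\Delta-E)\rangle_\beta\big],\qquad\delta_\chi=\frac{\alpha}{\pi}\langle\chi\rangle_\gamma .\tag{12}$$

At the next order we evaluate the $\pi^2$-enhanced part. Inserting the term $\pi^2\alpha^2/3\beta^2$ of the Fermi function into Eq. (6) gives, to the accuracy of that equation,

$$\delta_C=\pi^2\alpha^2\Big[\Big\langle\frac1{2\beta^2}-\frac1{6\beta_W^2}\Big\rangle_\gamma-\Big\langle\frac1{3\beta^2}\Big\rangle_\beta\Big].\tag{13}$$

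Here the averages use tree-level weights, and a subscript $W$ means evaluation at the energy $W$.

Proton recoil and weak magnetism are treated in Appendix C. They produce $\delta_M$ and fix

$$\Delta=(m_n^2-m_p^2-m^2)/2m_p=2.532460\,m .$$

The integrals are evaluated in Appendix E.

**Table I.** Branching ratios in units of $10^{-3}$ and relative corrections in units of $10^{-4}$.

| $\omega$ [keV] | Experiment | Ref. [5] | $\mathrm{BR}_0$ | $\delta_g$ | $\delta_\chi$ | $\delta_C$ | $\delta_M$ | This work |
|---|---|---|---|---|---|---|---|---|
| 15–340 | 3.09(32) [3] | 2.960 | 2.9978 | −18.6 | 4.1 | −0.9 | −1.8 | **2.9926(10)** |
| 14–782 | 3.35(16) [4] | 3.114 | 3.1539 | −19.1 | 5.0 | −0.8 | −2.4 | **3.1485(10)** |
| 0.4–14 | 5.82(66) [4] | 5.266 | 5.2700 | −13.3 | 0.0 | −1.4 | 1.2 | **5.2629(3)** |

The energy regions are those of [5]. A threshold of 14.1 keV lowers the second entry by $0.010\times10^{-3}$.

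The errors are estimates, not bounds. In the wide regions, the $\omega^2$ term of $T$ supplies at most about 4% of the rate, and we allow it an unknown correction of $3\alpha/\pi$. In the soft region the same rule gives a relative error below $10^{-6}$. There we assign a relative error of about $\alpha^2$, to cover the other two-loop terms of $H$, mixed radiative–recoil terms and the quadrature.

## IV. Conclusion

Through next-to-leading power, the photon spectrum of neutron decay follows from the electron spectrum to all orders in $\alpha$. This removes the hadronic assumption of [5] and extends these two terms by one order in $\alpha$.

Beyond the first Coulomb term, the radiative correction to the branching ratio is about −0.14%. The corrections of +2.4% to +3.7% quoted in [5] refer to a tree-level rate multiplied by a lifetime that already includes radiative corrections. In a consistently normalized ratio the large constant terms cancel. In view of the difficulties listed in Section I, the near agreement with [5] in the soft region is accidental. Our values differ from the three measurements by 0.3, 1.3 and 0.8 standard deviations.

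We have not calculated the terms of relative order $(\alpha/\pi)\,\omega^2/m^2$. Equation (7) is therefore not the complete $O(\alpha^2)$ spectrum near the hard end point. The comparison with a complete two-loop calculation in Appendix D supports the error that we assign to these terms in the branching ratios.

## Supplemental Material

### Appendix A: The amplitude and rate to all orders in α

We work in $d=4-2\epsilon$ dimensions and use the expansion by regions [16], as in [13]. The hard scales are $m$, $p$ and $\bar E$, and the soft scale is $\omega$. There is no collinear region, because the electron is massive. In this appendix $e$ is the electron charge and $mu^\mu$ its final four-momentum.

**The soft amplitude.** Let $C(u)$ be the amplitude that contains all hard loops and any number of hard real photons. Closed electron loops are hard. They renormalize $\alpha$ to its on-shell value and otherwise affect soft photons only at order $\omega^2$. The soft photon field is therefore free.

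At leading power this field couples to the current of two straight lines:

$$U=\mathrm T\exp\Big(-i\!\int\! j\cdot A\Big),\qquad j^\mu(x)=e\int_0^\infty\! ds\,\big[u^\mu\delta(x-us)-v^\mu\delta(x-vs)\big].\tag{A-1}$$

Once these Wilson lines are factored out, the covariant derivative of the electron field becomes

$$\Pi^\mu(s)=-e\int_s^\infty ds'\,F^{\mu\nu}(us')\,u_\nu .\tag{A-2}$$

This is the electron momentum at proper time $s$ minus its final value.

Three operators exist at the next power: a covariant derivative at the weak vertex, the kinetic energy, and the magnetic moment. A field strength at the weak vertex is of second order. The amplitude does not depend on the residual momentum of the static proton. Reparametrization invariance [17] fixes the coefficients of the first two operators exactly. As an operator on the soft photons, the amplitude is thus

$$\mathcal A=\mathrm T\{U(1+O_1)\}\,C,\qquad O_1=\frac{\Pi^\mu(0)}{m}\frac{\partial}{\partial u^\mu}+\frac{i}{2m}\int_0^\infty\! ds\,\Pi^\mu\Pi_\mu+i\Sigma .\tag{A-3}$$

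Here $\Sigma$ is the magnetic interaction integrated along the electron line. It is linear in $F^{\mu\nu}$, with Hermitian spin matrices as coefficients. We include in it the rotation of the spin basis that accompanies $\partial/\partial u$. We have omitted an ordering term proportional to $\partial_\mu F^{\mu\nu}u_\nu$, which vanishes for a real photon and is otherwise scaleless.

**The detected photon.** Choose real polarization vectors with $v\cdot\varepsilon=0$, and define

$$\kappa=u\cdot k,\qquad a=\frac{u\cdot\varepsilon}{\kappa},\qquad\tilde\varepsilon=\varepsilon-ak .$$

Then

$$u\cdot\tilde\varepsilon=0,\qquad v\cdot\tilde\varepsilon=-a\omega .\tag{A-4}$$

Emission replaces one field $A^\mu$ by $\varepsilon^\mu e^{ik\cdot x}$. In $U$ this gives a factor $ea$. In $\Pi^\mu(s)$ it gives $-e\tilde\varepsilon^\mu e^{i\kappa s}$. In $\Sigma$ it gives a Hermitian matrix $e\Sigma_k$, because the factor $i$ from $F^{\mu\nu}$ combines with $\int_0^\infty ds\,e^{i\kappa s}=i/\kappa$. The remaining soft photons are left in the state

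$$e\,\mathrm T\Big\{U\Big[a+aO_1-\frac{\tilde\varepsilon^\mu}{m}\frac{\partial}{\partial u^\mu}+i\Sigma_k-\frac im\int_0^\infty\! ds\,e^{i\kappa s}\,\tilde\varepsilon\cdot\Pi(s)\Big]\Big\}C\,|0\rangle .\tag{A-5}$$

**The sum over undetected soft photons.** In the soft region, the energies of these photons are expanded out of the antineutrino weight. The first-order term multiplies the leading amplitude, in which $k$ factorizes, so it is scaleless and vanishes.

The sum over soft photons is then unrestricted and equals the squared norm of (A-5). We need only the overlap of each correction with the leading term $eaUC|0\rangle$. For a free field,

$$\langle0|U^\dagger U|0\rangle=1,$$

$$\langle0|U^\dagger\,\mathrm T\{UA^\mu(x)\}|0\rangle=-i\!\int\! d^dy\,\theta(x^0-y^0)\,[A^\mu(x),A^\nu(y)]\,j_\nu(y)=A^\mu_{\rm ret}(x).\tag{A-6}$$

The contraction with $U$ is virtual exchange, and the contraction with $U^\dagger$ is real emission. Their sum is the classical retarded field, exactly in $\alpha$.

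The four corrections in (A-5) now contribute as follows.

(i) The expectation value of $O_1$ does not depend on $k$. It is scaleless and vanishes.

(ii) The spin term gives $2e^2a\,\mathrm{Re}(iC^\dagger\Sigma_kC)=0$.

(iii) The derivative term gives $-(e^2a/m)\,\tilde\varepsilon\cdot\partial_u|C|^2$. Without a detected photon the soft sum equals one. Hence $|C|^2$, summed over spins and integrated over hard photons with the antineutrino weight, is the finite function $H(E,\bar E)$. It depends on $u$ only through $E=m\,u\cdot v$. By (A-4), the contribution is $e^2a^2\omega\,\partial_EH$.

(iv) In the last term, (A-6) replaces $\Pi$ by its retarded value. The electron's own line exerts no force, since that force would have to be both parallel and orthogonal to $u$. The proton exerts the force $-n^\mu\alpha/r^2$, where $r=s\sinh\eta$ and

$$n^\mu=(u^\mu\cosh\eta-v^\mu)/\sinh\eta$$

is the unit spacelike vector along the motion. Therefore

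$$\Pi^\mu_{\rm ret}(s)=c_\epsilon\,\frac{\alpha\,n^\mu}{\sinh^2\eta}\,s^{-1+2\epsilon},\qquad\tilde\varepsilon\cdot n=\frac{a\omega}{\sinh\eta},\tag{A-7}$$

with $c_\epsilon$ real and $c_0=1$. Relative to the leading amplitude, this term equals

$$-i\,c_\epsilon\frac{\alpha m^2\omega}{p^3}\,\Gamma(2\epsilon)\,\kappa^{-2\epsilon}e^{i\pi\epsilon}.\tag{A-8}$$

The pole and the logarithm of $\kappa$ are imaginary and drop out of the rate. Twice the real part tends to $\pi\alpha m^2\omega/p^3$.

Finally, after integration over the azimuth,

$$e^2\sum_{\rm pol}a^2\frac{d^3k}{(2\pi)^32\omega}=\frac\alpha\pi\frac{d\omega}{\omega}\,\frac{d\cos\theta}{2}\,\frac{\beta^2\sin^2\theta}{(1-\beta\cos\theta)^2}=\frac\alpha\pi\frac{d\omega}{\omega}\,\mu(\rho)\,d\rho .\tag{A-9}$$

Adding (i)–(iv) to the leading term gives Eq. (6).

### Appendix B: The rate to order α² for arbitrary $\omega/\bar E$

Insert Eq. (3) into Eq. (6). The derivative shifts $E$ to $W$. Since $\partial_E\beta^{-1}=-m^2/p^3$, the last term of Eq. (6) undoes this shift in $\pi\alpha/\beta$, in agreement with the direct calculation of [8]. This gives Eq. (7) for $\omega\ll\bar E$, where $\chi=O(\omega^2\ln\omega)$.

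After division by $\bar E^2$, the $O(\alpha^2)$ rate depends on $\bar E$ only through the tree-level emission of a second photon. This photon has energy $q$, angular variable $\rho'$ and weight

$$w_{\bar E}(q)=(1-q/\bar E)_+^2 .$$

For two soft photons, Eq. (A-3) gives the factor [13]

$$e^2\Big[aa'-\frac{\tilde\varepsilon\cdot\tilde\varepsilon'}{m(\kappa+\kappa')}\Big],\qquad\kappa=\omega e^{\rho},\quad\kappa'=qe^{\rho'},\tag{B-1}$$

together with derivative and spin terms.

The vector $\sum_{\rm pol}a\tilde\varepsilon$ is orthogonal to $u$, so its azimuthal average is parallel to $n$. By (A-7), we may therefore replace $\tilde\varepsilon\cdot\tilde\varepsilon'$ in the interference term by $-aa'\omega q/\sinh^2\eta$. The two-photon distribution, divided by the Born term and both eikonal factors, is

$$D=1+\frac{\omega+q}{E}+\frac{2m}{p^2}\,\frac{\omega q}{\omega e^\rho+qe^{\rho'}}+D_2 .\tag{B-2}$$

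The exact tree expression is rational and its denominators are positive. Hence $D_2$ equals $(\omega+q)^2$ times a smooth function of $\omega+q$ and $\omega/(\omega+q)$. It follows that $\partial_\omega^2D_2$ is bounded.

The hard-photon terms of Eq. (6) contain the first-order Taylor polynomial $D_T$ of $D$ in $\omega$ at fixed $q$. With $z=\omega e^{\rho-\rho'}$,

$$D-D_T=-\frac{2m\omega}{p^2}\,e^{-\rho'}\frac{z}{z+q}+O(\omega^2),\tag{B-3}$$

uniformly in $q$.

Let $X(\bar E)$ be the relative error of Eq. (6) at this order, and choose a reference value $\bar E_*\sim m$. Virtual corrections cancel in $X(\bar E)-X(\bar E_*)$. This difference is the integral of (B-3) with the measure

$$\frac{\alpha}{\pi}\,\frac{dq}{q}\,(w_{\bar E}-w_{\bar E_*})\,\frac{\mu(\rho)\mu(\rho')\,d\rho\,d\rho'}{S}.$$

The energy integral is elementary:

$$\int_0^\infty\frac{dq}{q}\,\frac{z}{z+q}\,\big[1-w_{\bar E}(q)\big]=\varphi(z/\bar E).\tag{B-4}$$

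We obtain

$$X(\bar E)-X(\bar E_*)=\frac\alpha\pi\big[\chi(\bar E)-\chi(\bar E_*)\big]+O\Big(\alpha\,\omega^2\ln\frac{\bar E_*}{\bar E}\Big).$$

Both $X(\bar E_*)$ and $\chi(\bar E_*)$ are $O(\omega^2)$ up to logarithms. This establishes Eq. (7).

### Appendix C: Contributions of proton recoil and weak magnetism

Let $K=k_e+k_p+k$, and define the invariants

$$E=\frac{k_e\cdot k_p}{m_p},\qquad W=\frac{K^2-m_p^2-m^2}{2m_p},\qquad\hat\omega=W-E=\frac{k\cdot K}{m_p}.\tag{C-1}$$

The maximum of $W$ is the value of $\Delta$ used in Section III.

We use the tree-level Burnett–Kroll theorem in the form of [18]. Through next-to-leading power, the radiative squared amplitude is the eikonal factor times the non-radiative one, evaluated at shifted on-shell momenta that sum to $K$. After averaging over orientations in the rest frame of $K$, the non-radiative factor depends only on $W$.

The eikonal factor averages to $S(E)\,(K-k)^2/(k\cdot K)^2$. The electron–proton phase space is proportional to $p/(K-k)^2$. Their product gives, for any nucleon mass,

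$$\frac{d^2\Gamma_{\beta\gamma}}{dW\,d\hat\omega}=\frac{\alpha}{\pi\hat\omega}\,S(E)\,\frac{p}{p_W}\,\frac{d\Gamma_\beta}{dW}\,\big[1+O(\hat\omega^2)\big].\tag{C-2}$$

This has the same form as the static result, so only two corrections remain.

The first is the shape of $d\Gamma_\beta/dW$. In the neutron rest frame, the electron spectrum with end point $E_0$ has the relative correction [19]

$$\frac{(2+10\lambda^2+4\mu_V\lambda)E_e-2\lambda(\lambda+\mu_V)(E_0+m^2/E_e)}{M(1+3\lambda^2)},$$

with $\lambda=1.2754$ and $\mu_V=4.706$. At fixed $E_e$, the mean of $W-E_e$ is $p_e^2(1+a_0E_\nu/3E_e)/M$, where $a_0=(1-\lambda^2)/(1+3\lambda^2)$. Also $\Delta=E_0+(E_0^2-m^2)/M$. Changing variables gives

$$\frac{d\Gamma_\beta}{dW}\propto p_WW(\Delta-W)^2\,[1+r(W)],$$

$$r(W)=\frac{(4\mu_V\lambda-2-10\lambda^2)W-2\lambda(\mu_V-\lambda)m^2/W}{M(1+3\lambda^2)}+\text{const}.\tag{C-3}$$

The second correction comes from the energy cuts, since $\hat\omega=\omega[1+(W+E_\nu\cos\theta_{\gamma\nu})/M]$. The angular term is suppressed by $a_0/3$ and contributes a few parts in $10^6$. Omitting it,

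$$\delta_M=\langle r\rangle_\gamma-\langle r\rangle_\beta+\frac{\big[f(\omega)\langle W\rangle_\omega\big]_{\omega_{\min}}^{\omega_{\max}}}{M\int f\,d\omega/\omega},\tag{C-4}$$

where $\langle\cdot\rangle_\omega$ is the average at fixed photon energy.

### Appendix D: Two independent checks

**All orders in $\alpha/\beta$.** For a non-relativistic electron in the Coulomb field of the proton, the dipole amplitude can be found exactly. Put $\xi=\alpha/\beta$ and $F(\xi)=e^{\pi\xi}|\Gamma(1+i\xi)|^2$.

The amplitude is the overlap of the final Coulomb wave with the gradient of the Green function

$$G_W(r,0)\propto\int_{p_W}^\infty dt\,\Big(\frac{t+p_W}{t-p_W}\Big)^{i\xi_W}e^{itr}.$$

Nordsieck's integral [20] gives the ratio of the rate to its Born value as $F(\xi)(1+\xi^2)|J|^2$, where

$$J=\int_0^1dz\,\Big(\frac{t+p_W}{t-p_W}\Big)^{i\xi_W}\Big(\frac{t-p}{t+p}\Big)^{i\xi},\qquad z=\frac{t^2-p_W^2}{t^2-p^2}.\tag{D-1}$$

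To first order in $\omega$, the integrand is a constant phase times $z^{-i\xi_W}(1-z)^{-i(\xi-\xi_W)}$. The integral is a beta function, and the ratio becomes

$$e^{\pi\xi}|\Gamma(1+i\xi_W)|^2=F(\xi_W)\,e^{\pi(\xi-\xi_W)}.\tag{D-2}$$

Since $\xi-\xi_W=\alpha m^2\omega/p^3+O(\omega^2)$, this agrees with Eq. (6) to all orders in $\xi$.

**The complete two-loop rate.** Table 1 of [9] gives the correction to the total rate in two forms. With only the exponentiating real-emission terms it is $29.2021\times10^{-3}$. With the exact real–virtual and double-real terms it is $29.1992\times10^{-3}$. The difference is $-2.9\times10^{-6}$.

We read the first form as the virtual factor times the exponential of the one-photon emission term. Define

$$\mathcal K(\omega)=\frac{T}{\omega pE},\qquad w=w_{\Delta-E},\qquad\mathcal C=\frac{2m}{p^2}\iint\frac{\mu(\rho)\mu(\rho')\,d\rho\,d\rho'}{\omega e^\rho+qe^{\rho'}}.$$

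Our prediction for the difference is then $(\alpha/\pi)^2$ times

$$\begin{aligned}\Big\langle\ &\tfrac12\iint d\omega\,dq\,\mathcal K(\omega)\mathcal K(q)\,[w(\omega+q)-w(\omega)w(q)]\\&+\int d\omega\,\mathcal K(\omega)\,w(\omega)\Big[\tfrac12g(W,\bar E)-\tfrac12g(E,\bar E)+\chi\Big]\\&-\tfrac12\iint d\omega\,dq\,\mathcal C\,w(\omega+q)\ \Big\rangle_\beta .\end{aligned}\tag{D-3}$$

The first line imposes energy conservation on independent emissions. The second is the non-factorizing part of Eq. (7). The third removes the double counting of correlated photon pairs.

The three lines are approximately −0.14, −0.33 and −0.08. They sum to a correction of $-3.0\times10^{-6}$, which would be $-4.5\times10^{-6}$ without $\chi$. The higher-power terms in this integral are thus of order $10^{-7}$, well below the error of $10^{-6}$ assigned to the wide regions in Table I.

### Appendix E: Evaluation of the integrals

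All numbers were obtained by hand, from closed forms and Gauss quadrature. We set $m=1$, $Q=\Delta-1$, $c=\Delta-\omega=\cosh y$ and $\sigma=\sinh y$. Then $f=f_0+\pi\alpha f_1$, with

$$\begin{aligned}f_0={}&\Big(\frac{c^5}{15}-\frac c8\Big)y-\frac{\sigma(214c^4-223c^2-96)}{1800}\\&+\omega\Big[\Big(\frac{c^4}6+\frac{c^2}2+\frac1{16}\Big)y-\frac{\sigma(50c^3+55c)}{144}\Big]\\&+\omega^2\Big[\Big(\frac{c^3}3+\frac c2\Big)y-\frac{\sigma(11c^2+4)}{18}\Big],\\[2pt] f_1={}&2(I_3-L_2)+2\omega(I_2-L_1)+\omega^2I_1 .\end{aligned}\tag{E-1}$$

Here $L_n=\int_1^c(c-E)^2E^n\,dE$ and $I_n=c^2J_n-2cJ_{n+1}+J_{n+2}$, with $J_0=y^2/2$ and

$$J_n=\frac{y\sigma c^{n-1}}{n}-\frac{c^n-1}{n^2}+\frac{n-1}{n}J_{n-2}.$$

At $\omega=0$ and at the four Gauss nodes on $[0,Q]$ we find:

| $\omega$ | 0 | 0.10640 | 0.50573 | 1.02673 | 1.42606 |
|---|---|---|---|---|---|
| $f_0$ | 1.072622 | 0.812496 | 0.266843 | 0.030558 | 0.000182 |
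| $f_1$ | 1.37635 | 1.06583 | 0.40636 | 0.06747 | 0.00087 |
| $f\langle\chi\rangle_\omega/\omega$ | 0 | 0.66 | 0.55 | 0.11 | 0.00 |

The last row uses a second-order expansion of $\varphi$ about the mean of $\ln x$, and we estimate its accuracy at a few per cent.

Quadrature of $[f(\omega)-f(0)]/\omega$, combined with the Taylor series of (E-1), gives for small $\omega$

$$\int_\omega^Q\frac{d\omega'}{\omega'}f(\omega')=1.104175\ln\frac Q\omega-2.215684+2.85738\,\omega-1.7711\,\omega^2+0.97\,\omega^3 .\tag{E-2}$$

The part above 340 keV is 0.04333, and $f_\beta=1.697361$. These values give $\mathrm{BR}_0$.

For averages of functions of $W$ we use six Gauss nodes in rapidity, with the following unnormalized weights:

| $W$ | 1.0014 | 1.0361 | 1.1866 | 1.5188 | 1.9933 | 2.4118 |
|---|---|---|---|---|---|---|
| $g(W,\Delta-W)$ | −5.61 | −5.704 | −6.237 | −7.990 | −11.764 | −18.376 |
| All decays | 0.0013 | 0.0528 | 0.3382 | 0.7772 | 0.5043 | 0.0235 |
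| 0.4–14 keV | 0 | 0.0065 | 0.2672 | 1.6275 | 1.8370 | 0.1124 |
| 14–782 keV | 0 | 0 | 0.0714 | 0.8521 | 1.2916 | 0.0903 |

They give $\langle g\rangle_\gamma-\langle g\rangle_\beta=-1.135$ and $-1.624$ for these two regions. Table I includes further shifts of about −0.01 and −0.02, which correct the quadrature for the end-point logarithm in $g$. The region 15–340 keV follows by subtracting the two end intervals from the region 14–782 keV.
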